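\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Lm}{L^{\mathrm{mot}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
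\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\numberwithin{equation}{section}

\begin{document}

\title{MULTIPLE $L$-VALUES WITH A DIRICHLET CHARACTER OF LARGE CONDUCTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many primitive Dirichlet characters, we determine all motivic relations modulo products among the associated multiple $L$-values, in every weight and every depth. We also extend Kina's upper bound for double $L$-values, to leading order in the weight, to every depth and every non-trivial primitive character. The extended bound is motivically sharp for all but finitely many characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In \cite{GKZ}, Gangl, Kaneko and Zagier used cusp forms to bound the dimension of the space of double zeta values. Their theory was carried over to level $2$ by Kaneko and Tasaka \cite{KTa}, and to general level by Yuan and Zhao \cite{YZ} and by Hirose \cite{Hi}.

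In \cite{AK}, Arakawa and Kaneko introduced the multiple $L$-values
\[
L(k_1,\dots,k_r;\chi)\ceq\sum_{0<n_1<\dots<n_r}\frac{\chi(n_1)\chi(n_2-n_1)\cdots\chi(n_r-n_{r-1})}{n_1^{k_1}\cdots n_r^{k_r}}\qquad(k_1,\dots,k_r\ge1)
\]
of weight $k=k_1+\dots+k_r$ and depth $r$. Throughout, $\chi$ is a primitive Dirichlet character of conductor $N\ge3$. For $N=4$ these are, up to normalization, the multiple $\widetilde T$-values of Kaneko and Tsumura \cite{KTs}, who raised the question of the dimension of their span. In \cite{Ki}, Kina proved by means of double Eisenstein series that the double $\widetilde T$-values of even weight $k$ span a space of dimension at most
\begin{equation}\label{eq:kina}
k-1-\left[\frac{k-2}{4}\right]=\frac34\,k+O(1).
\end{equation}

In arbitrary depth, Deligne \cite{De} determined the motivic algebra of \emph{all} multiple zeta values at $N$-th roots of unity for $N=2,3,4,8$. For larger prime $N$, Goncharov \cite{Go} showed that cusp forms produce additional relations already in weight $2$. Neither result tells us which relations hold among the values attached to one character. Here we answer this question, modulo products, for all but finitely many characters.

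\begin{definition}
Let $\cH=\bigoplus_k\cH_k$ be the algebra of effective motivic periods of mixed Tate motives over $\Z[\mu_N,1/N]$, with scalars extended to $\ol\Q$. The iterated integral for $L(k_1,\dots,k_r;\chi)$ defines an element $\Lm(k_1,\dots,k_r;\chi)$ of $\cH_k$. Let $\cM_{k,r}(\chi)$ be the span of these elements in weight $k$ and depth $r$, and let $\cQ_{k,r}(\chi)$ be its image in $\cH_k/\sum_{0<j<k}\cH_j\cH_{k-j}$. We put
\[
\sgn(k,r)\ceq(-1)^{k-r}\chi(-1)^r,\qquad W(k,r)\ceq\frac1k\sum_{d\mid(k,r)}\mu(d)\binom{k/d}{r/d}.
\]
\end{definition}

Thus $\sgn(k,1)=1$ exactly when $L(k,\chi)$ is a non-critical value. The shuffle product alone gives $\dim\cQ_{k,r}(\chi)\le W(k,r)$.

\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $N_0$ with the following property. If $N\ge N_0$, then for every $k\ge2$ the sum of the spaces $\cQ_{k,r}(\chi)$, $1\le r\le k$, is direct, and
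\[
\dim\cQ_{k,r}(\chi)=
\begin{cases}
W(k,r)&\text{if }\sgn(k,r)=1,\\
W(k,r)+W(k,r-1)-W(k+1,r)&\text{if }\sgn(k,r)=-1,\text{ and $N$ is odd or $r$ is even},\\
0&\text{otherwise}.
\end{cases}
\]
\end{thm}

The constant $N_0$ depends on neither the weight nor the depth. The proof shows that every relation modulo products comes from the shuffle product and the symmetries $t\mapsto1/t$ and, for even $N$, $t\mapsto-t$.

\begin{thm}\label{thm:depth}
Fix $\chi$ and $r\ge2$, and let $k\to\infty$ with $\sgn(k,r)=1$. Then
\begin{equation}\label{eq:bound}
\dim\cM_{k,r}(\chi)\le\frac1{2^{2r-1}}\binom{2r}{r}\binom{k-1}{r-1}+O(k^{r-2}),
\end{equation}
and the same bound holds for the $\Q(\chi)$-span of the complex numbers $L(k_1,\dots,k_r;\chi)$ of weight $k$. If $N\ge N_0$, then equality holds in \eqref{eq:bound}.
\end{thm}

For $r=2$ the constant is the $3/4$ of \eqref{eq:kina}. Call $(k_1,\dots,k_r)$ a Lyndon index if $a^{k_r-1}b\cdots a^{k_1-1}b$ is a Lyndon word for the order $a<b$.

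\begin{cor}\label{cor:indep}
Let $N\ge N_0$. The elements $\Lm(k_1,\dots,k_r;\chi)$, for all Lyndon indices with $\sgn(k,r)=1$, are algebraically independent. Moreover,
\[
\lim_{k\to\infty}\Bigl(\dim\sum_r\cM_{k,r}(\chi)\Bigr)^{1/k}=2.
\]
\end{cor}

\begin{remark}
\begin{enumerate}
\item Our lower bounds concern motivic values. They transfer to complex numbers if the period map on $\cH$ is injective, as Grothendieck's period conjecture asserts. No transcendence result is used here.
\item We do not solve the dimension problem of Kaneko and Tsumura for $N=4$. For that character we obtain only upper bounds, and Section \ref{sec:relations} indicates that it is one of the exceptions.
\end{enumerate}
\end{remark}

As in \cite{Go,DG,De}, we work with the Lie algebra generated by the depth one parts of the motivic derivations. Its brackets of length $r$ have a number of terms that grows factorially in $r$, so for a fixed conductor one cannot hope to separate them one by one. Instead we construct elements of depth two that fix the point defined by $\chi$ and have a prescribed linearization there. Bracketing with such an element raises the depth by two in a controlled way. The construction needs the independence of only a bounded number of products of Gauss sums, and this is why $N_0$ is absolute.

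In Section \ref{sec:lie} we translate the problem into Lie algebra terms and prove the upper bound in Theorem \ref{thm:main}. Section \ref{sec:one} computes the action of the generators of depth one, and Section \ref{sec:two} constructs the elements of depth two. Theorem \ref{thm:main} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:depth} and Corollary \ref{cor:indep} in Section \ref{sec:proof2}.

\section{The motivic Lie algebra and its specialization}\label{sec:lie}

We extend scalars to $\C$. Put $\xi=e^{2\pi i/N}$ and $c\ceq\ol\chi$. All characters modulo $N$ are extended by zero to the non-units. We attach a letter $a$ to $dt/t$ and a letter $e_x$ to $dt/(t-\xi^x)$ for $x\in\Z/N\Z$. The weight of a word is its length, and its depth is the number of letters other than $a$. We write $\partial\ceq\operatorname{ad}a$.

For a Lie polynomial $\psi$, let $\psi^{(z)}$ be its image under $a\mapsto a$, $e_x\mapsto e_{x+z}$. Define a derivation $D_\psi$ and the Ihara bracket by
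\[
D_\psi(a)=0,\qquad D_\psi(e_x)=[e_x,\psi^{(x)}],\qquad\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi+[\psi,\psi'].
\]
The derivation $D_\psi$ commutes with $v\mapsto v^{(z)}$.

Let $\fg$ be the graded Lie algebra of the unipotent motivic Galois group. It has a bounded number of generators in each weight and acts on $\cH\cong U(\fg)^\vee\otimes\C[(2\pi i)^{\mathrm{mot}}]$ by derivations. Let $\Psi$ be the generating series of the regularized motivic iterated integrals from $0$ to $1$. We use the following facts from Deligne and Goncharov \cite[\S\S5--6]{DG}.

\begin{enumerate}
\item[(M1)] For $\sigma\in\fg$ there is a Lie polynomial $\psi_\sigma$ of depth $\ge1$ such that $\sigma\Psi=D_{\psi_\sigma}\Psi+\psi_\sigma\Psi$. The $\psi_\sigma$ form a weight graded space $\fm=\bigoplus_k\fm_k$, closed under the Ihara bracket.
\item[(M2)] The depth one part of an element of $\fm_k$ has the form $\sum_xs(x)\partial^{k-1}e_x$ with $s(-x)=(-1)^{k-1}s(x)$. For each unit $u$, the regulator at the embedding $\xi\mapsto\xi^u$ gives an element with $s(x)=\Li_k(\xi^{ux})+(-1)^{k-1}\Li_k(\xi^{-ux})$. Here $\Li_1(1)=0$.
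\item[(M3)] Put $e_\infty=-a-\sum_xe_x$, and let $\iota$ be the substitution $a\mapsto e_\infty$, $e_x\mapsto e_{-x}$. Every $\psi\in\fm$ satisfies
\[
\sum_x[e_x,\psi^{(x)}]+[e_\infty,\psi-\iota\psi]=0.
\]
\end{enumerate}
The last identity says that $D_\psi$ conjugates the residue at $\infty$ along the path from $0$ to $\infty$. This path is composed of the path from $0$ to $1$ and the inverse of its image under $t\mapsto1/t$. See also \cite{En}.

Let $\fL=\bigoplus\fL_{k,r}$ be the free Lie algebra on $a,b$, graded by weight and depth. Witt's formula gives $\dim\fL_{k,r}=W(k,r)$. For $\phi\in\fL$, let $\phi^\pm$ be the sum of its components with $\sgn(k,r)=\pm1$. Define
\[
\spe:\ a\mapsto a,\quad e_x\mapsto c(x)b,\qquad\qquad\theta(\psi)\ceq\sum_xc(x)\spe(\psi^{(x)}).
\]
The form $\sum_{n\ge1}\chi(n)t^{n-1}dt$ is a non-zero multiple of $\sum_xc(x)\,dt/(t-\xi^x)$. Hence, up to a non-zero factor depending only on $\chi$ and $r$, the element $\Lm(k_1,\dots,k_r;\chi)$ is the coefficient of $a^{k_r-1}b\cdots a^{k_1-1}b$ in $\spe(\Psi)$.

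For $k\ge2$, the quotient of $\cH_k$ by products is dual to $\fg_k$. Also, a Lie polynomial of depth $\ge1$ is determined by its coefficients on the words ending in $b$. Therefore $\sum_r\cQ_{k,r}(\chi)$ is dual to $\spe(\fm_k)$, and $\cQ_{k,r}(\chi)$ is dual to the projection of $\spe(\fm_k)$ to $\fL_{k,r}$. Following the three cases of Theorem \ref{thm:main}, put
\[
I_{k,r}\ceq
\begin{cases}
\fL_{k,r}&\text{if }\sgn(k,r)=1,\\
\{\phi\in\fL_{k,r}\mid[a,\phi]\in[b,\fL]\}&\text{if }\sgn(k,r)=-1,\text{ and $N$ is odd or $r$ is even},\\
0&\text{otherwise}.
\end{cases}
\]
The map $\fL_{k,r}\oplus\fL_{k,r-1}\to\fL_{k+1,r}$, $(\phi,\theta)\mapsto[a,\phi]-[b,\theta]$, is surjective, and $\operatorname{ad}a$ and $\operatorname{ad}b$ are injective in weight $k\ge2$. So $\dim I_{k,r}$ is the number in Theorem \ref{thm:main}, and that theorem will follow from
\begin{equation}\label{eq:goal}
\spe(\fm_k)=\bigoplus_{r=1}^kI_{k,r}\qquad(k\ge2,\ N\ge N_0).
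\end{equation}
One inclusion holds for every $\chi$.

\begin{prop}\label{prop:upper}
For $\psi\in\fm_k$ with $k\ge2$, we have
\begin{equation}\label{eq:inversion}
2\,[a,\spe(\psi)^-]=[b,\theta(\psi)].
\end{equation}
If $N$ is even, then all components of $\theta(\psi)$ have odd depth. In particular, $\spe(\fm_k)\subset\bigoplus_rI_{k,r}$.
\end{prop}

\begin{proof}
Since $\sum_xc(x)=0$, we have $\spe(e_\infty)=-a$. Thus $\spe(\iota\psi)$ is obtained from $\spe(\psi)$ by $(a,b)\mapsto(-a,\chi(-1)b)$, and (M3) gives \eqref{eq:inversion}. If $N$ is even, then $4\mid N$, and primitivity gives $c(x+N/2)=-c(x)$. Replacing $x$ by $x+N/2$ in the definition of $\theta(\psi)$ shows that it is odd in $b$.
\end{proof}

\section{The generators of depth one}\label{sec:one}

Let $n\ge0$, and let $\rho$ be a character modulo $N$ with $\rho(-1)=(-1)^n$, non-trivial if $n=0$. Let $\rho^*$ be the associated primitive character. Put
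\[
s_{\rho,n}(x)\ceq\frac1{L(n+1,\rho^*)}\sum_{u\in(\Z/N\Z)^\times}\ol\rho(u)\Li_{n+1}(\xi^{ux}),\qquad
S_{\rho,n}\ceq\sum_xs_{\rho,n}(x)\,\partial^ne_x.
\]
Let $\fd=\bigoplus\fd_{k,r}$ be the Lie algebra generated by the $S_{\rho,n}$ under the Ihara bracket. By (M1) and (M2),
\begin{equation}\label{eq:lift}
\text{every $w\in\fd_{k,r}$ is congruent to an element of $\fm_k$ modulo depth $\ge r+1$.}
\end{equation}

We say that $w\in\fd_{k,r}$ has \emph{type} $\gamma$ if it is a linear combination of brackets of elements $S_{\rho_1,n_1},\dots,S_{\rho_r,n_r}$ with $\rho_1\cdots\rho_rc^r=\gamma$. For a unit $u$, let $m_u$ be the substitution $e_x\mapsto e_{ux}$. From $s_{\rho,n}(ux)=\rho(u)s_{\rho,n}(x)$ we get $w^{(uz)}=\rho_1\cdots\rho_r(u)\,m_u(w^{(z)})$ for such a bracket. Hence, for $w$ of type $\gamma$,
\begin{equation}\label{eq:type}
\spe(w^{(uz)})=\gamma(u)\spe(w^{(z)}).
\end{equation}
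In particular, $\spe(w)=0$ unless $\gamma=1$, and $\theta(w)=0$ unless $\gamma=\ol c$.

For a character $\lambda$ modulo $N$, put
\[
J_z(\rho,\lambda)\ceq\sum_xs_{\rho,n}(x-z)\lambda(x),
\]
suppressing $n$ from the notation. For a unit $u$ we have $J_u(\rho,\lambda)=\rho\lambda(u)J_1(\rho,\lambda)$.

Write $N=\prod q^{e_q}$, $\lambda=\prod\lambda_q$ and $\xi=\prod\xi_q$, where $\xi_q$ has order $q^{e_q}$. Define $l=l_q(\lambda)$ by requiring $q^l$ to be the larger of $q$ and the conductor of $\lambda_q$. Put
\[
G_q(\lambda)\ceq\sum_{x\in(\Z/q^l\Z)^\times}\lambda_q(x)\,\xi_q^{q^{e_q-l}x}\ne0,\qquad
y_q\ceq q^{-n-1}\prod_{q'\ne q}\rho_{q'}(q).
\]

\begin{lem}\label{lem:J}
For $z\in\{0,1\}$,
\begin{equation}\label{eq:J}
J_z(\rho,\lambda)=\prod_{q\mid N}(q^2y_q)^{e_q-l_q(\lambda)}\,E_{z,q}(y_q)\,G_q(\lambda)\,\Gamma_{z,q},
\end{equation}
where
\[
\Gamma_{1,q}=\begin{cases}\ol{G_q(\rho\lambda)}&\text{if }l_q(\rho\lambda)=l_q(\lambda),\\0&\text{otherwise},\end{cases}
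\qquad
\Gamma_{0,q}=\begin{cases}\varphi(q^{l_q(\lambda)})&\text{if }\rho_q\lambda_q=1,\\0&\text{otherwise}.\end{cases}
\]
Here $E_{z,q}$ is a polynomial of degree $\le1$ with constant term $1$, depending only on $z,q,\rho_q,\lambda_q$. It equals $1$ if $\rho_q\ne1$, and $1-y_q$ if $\rho_q=1\ne\lambda_q$.
\end{lem}

\begin{proof}
Expand the polylogarithms, using Abel summation if $n=0$. This gives $s_{\rho,n}(x)=\sum_{m\bmod N}f(m)\xi^{mx}$. With $d=\gcd(m,N)$, the coefficient $f(m)$ vanishes unless the conductor of $\rho$ divides $N/d$, and in that case
\[
f(m)=\frac{\varphi(N)}{\varphi(N/d)}\,d^{-n-1}\,\ol{\rho^*}(m/d)\prod_{q\mid N/d}\bigl(1-\rho^*(q)q^{-n-1}\bigr).
\]
Thus $f=\prod_qf_q$, with $f_q$ as follows. Write $e=e_q$. For a unit $u$ and $0\le j\le e$, the value $f_q(q^ju)$ vanishes unless the conductor of $\rho_q$ divides $q^{e-j}$. In that case it equals
\[
\frac{\varphi(q^e)}{\varphi(q^{e-j})}\,y_q^j\,\ol{\rho_q}(u),
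\]
with an additional factor $1-y_q$ if $\rho_q=1$ and $j<e$. Consequently
\[
J_z(\rho,\lambda)=\prod_q\ \sum_{m\bmod q^e}f_q(m)\,\xi_q^{-mz}\,\widehat\lambda_q(m),\qquad\widehat\lambda_q(m)=\sum_{x\bmod q^e}\lambda_q(x)\xi_q^{mx}.
\]
For $m\ne0$, the value $\widehat\lambda_q(m)$ vanishes unless $m=q^{e-l}u$ with $l=l_q(\lambda)$ and $u$ a unit, where it equals $q^{e-l}\ol{\lambda_q}(u)G_q(\lambda)$. Summing over $u$ gives the factor in \eqref{eq:J}, with $E_{z,q}=1$ or $1-y_q$. The term $m=0$ occurs only if $\rho_q=\lambda_q=1$. It then equals $(q^2y_q)^{e-1}(q-1)^2y_q$ and changes only the linear coefficient of $E_{z,q}$.
\end{proof}

Since $c$ is primitive and $|y_q|<1$, we obtain in particular
\begin{equation}\label{eq:nonzero}
J_0(\ol c,c)\ne0,\qquad J_1(\rho,c)\ne0\quad\text{if $l_q(\rho c)=e_q$ for all $q\mid N$}.
\end{equation}

\section{The elements of depth two}\label{sec:two}

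\subsection{The bracket of two generators}
Write $s=s_{\rho,i}$ and $s'=s_{\rho',j}$. By definition,
\begin{align*}
\{S_{\rho',j},S_{\rho,i}\}^{(z)}=\sum_{x,x'}\Bigl(s(x-z)s'(x'-x)\,\partial^i[e_x,\partial^je_{x'}]
&-s'(x-z)s(x'-x)\,\partial^j[e_x,\partial^ie_{x'}]\\
&-s(x-z)s'(x'-z)\,[\partial^ie_x,\partial^je_{x'}]\Bigr).
\end{align*}
In each summand replace $e_x$ by $\mu(x)Y$ and $e_{x'}$ by $\lambda(x')Y'$, where $\mu,\lambda$ are characters and $Y,Y'\in\fL$. The result is
\begin{equation}\label{eq:ABC}
A_z(\mu,\lambda)\,\partial^i[Y,\partial^jY']-B_z(\mu,\lambda)\,\partial^j[Y,\partial^iY']-C_z(\mu,\lambda)\,[\partial^iY,\partial^jY'],
\end{equation}
where
\begin{gather*}
A_z(\mu,\lambda)=J_1(\rho',\lambda)J_z(\rho,\rho'\lambda\mu),\qquad
B_z(\mu,\lambda)=J_1(\rho,\lambda)J_z(\rho',\rho\lambda\mu),\\
C_z(\mu,\lambda)=J_z(\rho,\mu)J_z(\rho',\lambda).
\end{gather*}
We regard these as functions of $(\rho,\rho')$. Our aim is to separate one of them from the others.

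\subsection{Two lemmas on Gauss sums}
Let $p^e$ be the largest of the prime powers $q^{e_q}$. It tends to infinity with $N$. From now on we assume that it exceeds a sufficiently large absolute constant, and this defines $N_0$. In this subsection all characters are modulo $p^e$, and $G=G_p$.

The first lemma is an elementary case of the independence of Gauss sums; see \cite{Ka,RL} for much stronger results. For $e=1$, characters $\kappa,\kappa'$ and $t\in\mathbb F_p^\times$, put
\[
F_{\kappa,\kappa',t}(\ep)\ceq\frac1p\,\ep(t)\,G(\ep\kappa)\ol{G(\ep\kappa')}\quad(\kappa\ne\kappa'),\qquad F_{\kappa,\kappa,t}(\ep)\ceq\ep(t).
\]
Call two triples $(\kappa,\kappa',t)$ equivalent if their last entries agree up to sign, and their pairs $(\kappa,\kappa')$ are either equal or both diagonal.

\begin{lem}\label{lem:weil}
Let $e=1$ and $p>2\cdot10^5$. Let $\Omega$ consist of all characters of a given parity, with at most $10$ exceptions, and assume that $|F|=1$ on $\Omega$ for each function $F$ considered. Then any set of at most $108$ functions $F_{\kappa,\kappa',t}$ with pairwise inequivalent triples is linearly independent on $\Omega$.
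\end{lem}

\begin{proof}
We have $F_{\kappa,\kappa',t}(\ep)=\sum_x\ep(x)\phi(x)$. Here $\phi$ is the indicator function of $t$ if $\kappa=\kappa'$, and otherwise
\[
\phi(x)=p^{-1}G(\kappa\ol{\kappa'})\,\kappa(x/t)\,(\ol\kappa\kappa')(x/t-1).
\]
For inequivalent triples we claim that $|\sum_x\phi_1(x)\ol{\phi_2(\pm x)}|\le2p^{-1/2}$. This is clear if one of them is diagonal. Otherwise the sum is, up to a factor of modulus $1/p$, a multiplicative character sum with at most three finite branch points. Inequivalence ensures that the character at one of these points is non-trivial, so Weil's bound \cite[Theorem 5.41]{LN} applies.

By orthogonality of characters, the Gram matrix of our functions on $\Omega$ has off-diagonal entries of modulus at most $2\sqrt p+10$. Its diagonal entries are at least $(p-1)/2-10$. So it is strictly diagonally dominant.
\end{proof}

The second lemma is the classical stationary phase formula. For $e\ge2$, put
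\[
h=[e/2],\qquad g=h-[\log_p10^5].
\]
Then $p^g\ge10^{-5}p^{e/3}$ is as large as we please. Let $\langle\nu\rangle$ denote the prime-to-$p$ part of a non-zero rational number $\nu$.

\begin{lem}\label{lem:phase}
Let $e\ge2$. There is a unit $u_0$ such that, for every integer $0<|\nu|\le10^5$ and every character $\ep$ modulo $p^g$,
\[
l_p(c_p^\nu\ep)=e-\ord_p\nu,\qquad G(c_p^\nu\ep)=\ep(u_0\langle\nu\rangle)\,G(c_p^\nu).
\]
\end{lem}

\begin{proof}
Since $2(e-h)\ge e$ and $c_p$ is primitive, there is a unit $u_0$ with $c_p(1+p^{e-h}x)=\xi_p^{-u_0p^{e-h}x}$. Put $v=\ord_p\nu$ and $m=e-v-g$. Then $m\ge e-h\ge g$, so $(c_p^\nu\ep)(1+p^mx)=\xi_p^{-u_0\nu p^mx}$. This gives the conductor. In the Gauss sum, replace the variable $y$ by $y(1+p^mx)$ and average over $x$. Only the terms with $y\equiv u_0\langle\nu\rangle\pmod{p^g}$ survive.
\end{proof}

\subsection{The auxiliary characters}\label{sec:aux}
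For $k\ge r\ge1$ we choose a character $\beta_{k,r}$ modulo $N$ with
\[
\beta_{k,r}(-1)=\sgn(k,r).
\]

Its prime-to-$p$ part $\delta_r$ depends only on $r$. In this paragraph all characters are modulo $N/p^e$. Let $\eta$ be the product of the quadratic characters modulo the odd primes dividing $N/p^e$. Put $\delta_0=1$ and $\delta_1=c$. For $r\ge2$, put $\alpha=c\delta_{r-2}$ and choose a character $\omega_r$ which is trivial at $2$ and satisfies, at each odd prime $q$,
\[
\omega_{r,q}\ne1,\qquad l_q(\omega_rc)=l_q(\omega_rc^2\alpha)=e_q,\qquad(\omega_rc\alpha)_q\ne1\ \text{ if }q\ge5.
\]
This is possible. For $e_q=1$ the middle conditions are empty, and for $e_q\ge2$ they leave at least $(q-2)\varphi(q^{e_q-1})$ characters. Then put $\delta_r\ceq\eta\omega_rc\alpha$. At the prime $2$ this gives $\delta_r=c^r$.

The $p$-part of $\beta_{k,r}$ is chosen as follows, with the parity needed to make $\beta_{k,r}(-1)=\sgn(k,r)$.
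\begin{itemize}
\item If $e=1$, it is one of two fixed characters $\beta_+$ (even) and $\beta_-$ (odd). We take them outside $\{1,c_p,\ol c_p,\ol c_p^2\}$ and such that $\beta_+^2,\ \beta_+\beta_-,\ \beta_-^2\ne\ol c_p$.
\item If $e\ge2$, it is $c_p^\nu\ep$ with $\ep$ a non-trivial character modulo $p^g$. Here $\nu=2$ if $p=2$ and $r$ is even, and $\nu=1$ otherwise.
\end{itemize}
By construction and Lemma \ref{lem:phase}, for all $q\mid N$,
\begin{gather}
\beta_{k,1}\ne c,\qquad l_q(\beta_{k,1})=e_q,\label{eq:beta1}\\
\beta_{k,r}\ne\ol c^2,\qquad l_q(c\beta_{k,r})=e_q\quad\text{unless $q=2$ and $r$ is odd}.\label{eq:beta2}
\end{gather}

\subsection{Separation of one coefficient}

\begin{prop}\label{prop:key}
Let $r\ge2$ and $i,j\ge0$. If $r=2$, put $\alpha=c$ and $k=i+j+2$. If $r\ge3$, let $k'\ge r-2$, and put $\alpha=c\beta_{k',r-2}$ and $k=k'+i+j+2$. Let $(z,\gamma)$ be either $(1,\beta_{k,r})$ or, provided $\sgn(k,r)=1$, the pair $(0,1)$. Let $\mathcal R$ be the set of pairs of non-trivial characters $(\rho,\rho')$ with
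\[
\rho(-1)=(-1)^i,\qquad\rho'(-1)=(-1)^j,\qquad\rho\rho'c\alpha=\gamma.
\]
Then the function $A_z(\alpha,c)$ on $\mathcal R$ is not a linear combination of the following functions:
\begin{enumerate}
\item[(a)] $B_z(\alpha,c)$ and $C_z(\alpha,c)$;
\item[(b)] if $r\ge3$, also $A_z(c,\alpha)$, $B_z(c,\alpha)$ and $C_z(c,\alpha)$;
\item[(c)] if $r\ge3$, also $A_{z'}(c,c)$, $B_{z'}(c,c)$ and $C_{z'}(c,c)$ for $z'=0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may restrict to a subset of $\mathcal R$. We fix the prime-to-$p$ part of $\rho'$ to be $\omega_r$. That of $\rho$ is then $\eta$ if $z=1$, and is the prime-to-$p$ part of $\ol{\omega_rc\alpha}$ if $z=0$. The product $\tau=\rho_p\rho'_p$ is fixed, and we vary $\rho'_p$ within the required parity class. The parity condition on $\rho$ is then automatic. We apply Lemma \ref{lem:J} to $A_z(\alpha,c)$ and to the at most eleven other functions.

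\smallskip
\emph{The factors at $q\ne p$.} The numbers $y_q$ attached to $\rho'$ and $\rho$ are constant multiples of $\rho'_p(q)$ and $\rho'_p(q)^{-1}$, respectively. Both $\rho_q$ and $\rho'_q$ are non-trivial for $q\ge5$. So, for each of our functions, the product of these factors is a linear combination of the functions
\begin{equation}\label{eq:T}
\rho'_p(t),\qquad t\in T=\{t_0\,2^m3^{m'}\mid m,m'\in\{-1,0,1\}\}.
\end{equation}
Here $t_0$ is a rational number prime to $p$ that depends on the function but not on $\rho'_p$, and the power of $p$ is omitted if $p\le3$.

For $A_z(\alpha,c)$ the coefficients are not all zero. Indeed, the factors $\Gamma$ do not vanish, because $l_q(\omega_rc)=e_q$, multiplication by $\eta$ preserves $l_q$, and $\rho\rho'c\alpha=1$ when $z=0$. The elements of $T$ are distinct up to sign modulo $p$ if $e=1$, and modulo $p^g$ if $e\ge2$.

\smallskip
\emph{The factor at $p$.} For the rest of the proof we drop the subscript $p$ from the characters. On the sets of characters $\rho'$ used below, all of
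\[
\rho,\quad\rho',\quad\rho\lambda,\quad\rho'\lambda,\quad\rho\lambda\mu,\quad\rho'\lambda\mu\qquad\bigl((\mu,\lambda)=(\alpha,c),(c,\alpha),(c,c)\bigr)
\]
are non-trivial and have constant conductor. Then the functions $C_0$ vanish. Using $\ol{G(\kappa)}=\kappa(-1)G(\ol\kappa)$, we see that the factor at $p$ of each remaining function is a constant, possibly zero, times $G(\rho'\kappa)\ol{G(\rho'\kappa')}$, where
\begin{equation}\label{eq:pairs}
(\kappa,\kappa')=
\begin{cases}
(\lambda\mu,\ \lambda)&\text{for }A_0(\mu,\lambda),\ A_1(\mu,\lambda),\\
(\ol{\tau\lambda},\ \ol{\tau\lambda\mu})&\text{for }B_0(\mu,\lambda),\ B_1(\mu,\lambda),\\
(\ol{\tau\mu},\ \lambda)&\text{for }C_1(\mu,\lambda).
\end{cases}
\end{equation}
The pair of $A_z(\alpha,c)$ is $(c\alpha,c)$. The functions $B$ and $C$ in the list have $\kappa=\alpha\ol\gamma$ or $\kappa=c\ol\gamma$. The functions $A$ in the list occur only for $r\ge3$, and their pairs are $(c\alpha,\alpha)$ and $(c^2,c)$.

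\smallskip
\underline{Case 1: $e=1$.} Let $\Omega$ be the set of $\rho'$ of the required parity for which the characters displayed above are non-trivial. At most $10$ characters are excluded. The constant for $A_z(\alpha,c)$ is non-zero. By the choice of $\beta_\pm$, we have
\[
\alpha\ne1,\qquad c\gamma\ne1,\qquad\alpha\gamma\ne1,\qquad\alpha\ne c\ \text{ if }r\ge3.
\]
So $(c\alpha,c)$ is not diagonal and differs from the pair of every function in the list. Thus $A_z(\alpha,c)$ is a non-trivial combination of the $F_{c\alpha,c,t}$ with $t\in T$, while the listed functions involve only triples inequivalent to these. Equivalent triples give proportional functions on $\Omega$, and at most $12\cdot9=108$ triples occur. Lemma \ref{lem:weil} gives the assertion.

\smallskip
\underline{Case 2: $e\ge2$.} Every character in \eqref{eq:pairs} is a power of $c$ times a character modulo $p^g$, and we record only the exponent. Let $m\in\{1,2,3\}$ and $d\in\{0,1,2\}$ be the exponents of $\alpha$ and $\gamma$. We have $m\ge2$ if $r\ge3$. The pair of $A_z(\alpha,c)$ has exponents $(1+m,1)$. The listed functions have exponents $(\nu,\nu')$ with $|\nu|,|\nu'|\le4$, and either $\nu\in\{m-d,1-d\}$, or $r\ge3$ and $(\nu,\nu')\in\{(1+m,m),(2,1)\}$. In all cases $(\nu,\nu')\ne(1+m,1)$.

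Take $\rho'=c^n\ep_0\ep$ with $100\le n\le10^4$. Here $\ep_0$ is a fixed character modulo $p^g$ giving the required parity, and $\ep$ runs over the even characters modulo $p^g$. By Lemmas \ref{lem:J} and \ref{lem:phase}, the constant for $A_z(\alpha,c)$ is non-zero provided that
\begin{equation}\label{eq:n}
p\nmid n+1,\qquad\ord_p(n+1+m)=\ord_pd\quad\text{if }z=1.
\end{equation}
For odd $p$ this excludes at most two classes modulo $p$. For $p=2$ and $z=1$, the pair $(m,d)$ is $(2,1)$, $(1,2)$ or $(3,2)$, and at least one class modulo $4$ is allowed. So at least $2400$ values of $n$ satisfy \eqref{eq:n}.

By Lemma \ref{lem:phase}, a function with exponents $(\nu,\nu')$ is a linear combination of the functions
\[
\ep\longmapsto\ep\bigl(t\,\langle n+\nu\rangle/\langle n+\nu'\rangle\bigr),
\]
with $t$ in the set $T$ of \eqref{eq:T}. This set does not depend on $n$. Distinct characters of a finite group are linearly independent. So it suffices to choose $n$ such that, for each listed function, the number $\langle R(n)\rangle$ avoids $81$ given classes in $(\Z/p^g\Z)^\times/\{\pm1\}$, where
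\[
R(n)=\frac{(n+1+m)(n+\nu')}{(n+1)(n+\nu)}.
\]
The rational function $R$ is non-constant of degree at most $2$. Since $2^{-1/2}<R(n)<2^{1/2}$, the value $R(n)$ is determined by $\langle R(n)\rangle$. The latter is a positive rational number of bounded height, so it is determined by its class once $p^g$ is large. Hence at most $11\cdot81\cdot2<2400$ values of $n$ are excluded.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

We assume $N\ge N_0$.

\subsection{Induction on the depth}

\begin{lem}\label{lem:span}
The depth $r$ part of $\fL$ is spanned by the elements $\partial^i[X,\partial^jb]$ with $i,j\ge0$. Here $X=b$ if $r=2$, and $X=[b,\phi]$ with $\phi$ homogeneous of depth $r-2$ if $r\ge3$.
\end{lem}

\begin{proof}
The part of $\fL$ of positive depth is generated by the $\partial^jb$. Since $[\partial Y,Y']=\partial[Y,Y']-[Y,\partial Y']$, the elements $\partial^lX$ span the depth $r-1$ part. The same identity shows that the span in the lemma contains every $[\partial^lX,\partial^jb]$.
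\end{proof}

\begin{prop}\label{prop:surj}
Let $k\ge r\ge1$ and $\phi\in\fL_{k,r}$.
\begin{enumerate}
\item There is $w\in\fd_{k,r}$ of type $\beta_{k,r}$ with $\spe(w^{(1)})=\phi$.
\item If $\sgn(k,r)=1$, there is $w\in\fd_{k,r}$ of type $1$ with $\spe(w)=\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\spe(S_{\rho,n}^{(z)})=J_z(\rho,c)\,\partial^nb$. For $r=1$, take $\rho=\beta_{k,1}\ol c$ in (1) and $\rho=\ol c$ in (2), and use \eqref{eq:nonzero} and \eqref{eq:beta1}.

Let $r\ge2$. Put $z=1$ for (1) and $z=0$ for (2). By Lemma \ref{lem:span} we may assume that $\phi=\partial^i[X,\partial^jb]$, where $X=b$ if $r=2$, and $X=[b,\phi']$ with $\phi'\in\fL_{k',r-2}$ if $r\ge3$. By Proposition \ref{prop:key}, there is a linear form on the functions on $\mathcal R$ which takes the value $1$ on $A_z(\alpha,c)$ and the value $0$ on all listed functions. Let $t(\rho,\rho')$ be its coefficients, and put
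\[
v\ceq\sum_{(\rho,\rho')\in\mathcal R}t(\rho,\rho')\,\{S_{\rho',j},S_{\rho,i}\}.
\]
This element has type $\gamma c\ol\alpha$. If $r=2$, then \eqref{eq:ABC} gives $\spe(v^{(z)})=\partial^i[b,\partial^jb]$, and we take $w=v$.

Let $r\ge3$. By (c), \eqref{eq:ABC} and \eqref{eq:type}, we have $\spe(v^{(x)})=0$ for $x=0$ and for every unit $x$. Since $c$ vanishes on the non-units, it follows that $\spe(D_ve_x)=0$ for all $x$. Therefore
\begin{equation}\label{eq:isotropy}
\spe\circ D_v=0,\qquad\spe(v^{(z)})=0.
\end{equation}
By induction there is $w'$ of type $\beta_{k',r-2}$ with $\spe(w'^{(1)})=\phi'$. By \eqref{eq:type},
\[
\spe(D_{w'}e_x)=c(x)\,[b,\spe(w'^{(x)})]=\alpha(x)X\qquad\text{for all }x.
\]
Put $w\ceq\{w',v\}$, which has type $\gamma$. By \eqref{eq:isotropy}, we have $\spe(w^{(z)})=\spe(D_{w'}v^{(z)})$. By the Leibniz rule, the right side is obtained from $v^{(z)}$ as the sum of the two substitutions \eqref{eq:ABC} with
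\[
(\mu,Y;\lambda,Y')=(\alpha,X;c,b)\quad\text{and}\quad(c,b;\alpha,X).
\]
By (a) and (b), only the coefficient $A_z(\alpha,c)$ contributes. Hence $\spe(w^{(z)})=\partial^i[X,\partial^jb]$.
\end{proof}

\subsection{The components with negative sign}
We use the calculus of cyclic words, which goes back to Drinfeld \cite{Dr}; see also \cite{Go}. Let $\tr$ denote the class of an associative polynomial modulo commutators.

\begin{lem}\label{lem:cyclic}
\begin{enumerate}
\item The map $\theta\mapsto\tr(b\theta)$ is injective on $\{\theta\in\fL_{k,r}\mid[b,\theta]\in[a,\fL]\}$.
\item If $w,w'\in\fd$ are homogeneous of total depth $r$, then
\[
\tr\bigl(b\,\theta(\{w,w'\})\bigr)=(r+1)\sum_xc(x)\tr\bigl(b\,[\spe(w^{(x)}),\spe(w'^{(x)})]\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $[b,\theta]=[a,\phi]$, then $F=b\theta-a\phi=\theta b-\phi a$ is invariant under cyclic rotation of words. The sum of all rotations of $b\theta$ is therefore $(r+1)F$. If $\tr(b\theta)=0$, then $F=0$, and so $\theta=0$.

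(2) For a combination $H$ of cyclic words, let $H_x$ be its cyclic derivative with respect to $e_x$. Call $H$ a Hamiltonian of $w$ if $H_x=w^{(x)}$ for all $x$. The generator $S_{\rho,n}$ has the Hamiltonian
\[
\frac12\sum_{x,z}s_{\rho,n}(x-z)\tr(e_z\,\partial^ne_x).
\]
Suppose that $w,w'$ have Hamiltonians $H,H'$, and put $K=\sum_x\tr(e_x[H_x,H'_x])$. The symmetry of second derivatives gives
\[
K_z=[H_z,H'_z]+D_wH'_z-D_{w'}H_z=\{w,w'\}^{(z)}.
\]
So, by induction, every element of $\fd$ has a Hamiltonian, and $K$ is one for $\{w,w'\}$. Now apply $\spe$ to Euler's identity $\sum_z\tr(e_zK_z)=(r+1)K$.
\end{proof}

For $k\ge2$, put
\[
\Theta_{k,r}\ceq\{\theta\in\fL_{k,r}\mid[b,\theta]\in[a,I_{k,r+1}]\}\quad\text{if }\sgn(k,r+1)=-1,
\]
and $\Theta_{k,r}\ceq0$ otherwise. Proposition \ref{prop:upper} gives $\theta(\fm_k)\subset\bigoplus_r\Theta_{k,r}$. By \eqref{eq:lift}, also $\theta(\fd_{k,r})\subset\Theta_{k,r}$.

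\begin{prop}\label{prop:theta}
Every element of $\Theta_{k,r}$ equals $\theta(w)$ for some $w\in\fd_{k,r}$ of type $\ol c$.
\end{prop}

\begin{proof}
We may assume that $\Theta_{k,r}\ne0$. Then $\sgn(k,r)=\chi(-1)$, and $r$ is odd if $N$ is even.

If $r=1$, then $k\ge3$ is odd. With $\rho=\ol c^2$ we have $\theta(S_{\rho,k-1})=\varphi(N)J_1(\rho,c)\,\partial^{k-1}b$, which is non-zero by \eqref{eq:nonzero}.

Let $r\ge2$. The elements $[\partial^jb,\phi]$ with $\phi\in\fL_{k-j-1,r-1}$ span $\fL_{k,r}$. By Lemma \ref{lem:cyclic}(1), it is therefore enough to write $\tr(b\,[\partial^jb,\phi])$ as $\tr(b\,\theta(w))$ with $w$ of type $\ol c$.

Put $\beta=\beta_{k-j-1,r-1}$, so that $\beta(-1)=(-1)^j$. By Proposition \ref{prop:surj}(1), there is $w'$ of type $\beta$ with $\spe(w'^{(1)})=\phi$. Put $\rho=\ol{c^2\beta}$. By \eqref{eq:beta2} and \eqref{eq:nonzero}, we have $\rho\ne1$ and $J_1(\rho,c)\ne0$. The element $w=\{S_{\rho,j},w'\}$ has type $\ol c$, and Lemma \ref{lem:cyclic}(2) gives
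\[
\tr(b\,\theta(w))=(r+1)\,\varphi(N)\,J_1(\rho,c)\,\tr(b\,[\partial^jb,\phi]).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
For $k\ge2$, consider the map
\[
\fm_k\longrightarrow\bigoplus_{\sgn(k,r)=1}\fL_{k,r}\ \oplus\ \bigoplus_r\Theta_{k,r},\qquad\psi\longmapsto\bigl(\spe(\psi)^+,\theta(\psi)\bigr).
\]
It respects the filtration by depth. Elements of type $1$ have $\theta=0$, and elements of type $\ol c$ have $\spe=0$. So \eqref{eq:lift} and Propositions \ref{prop:surj}(2) and \ref{prop:theta} show that the associated graded map is surjective. Hence the map itself is surjective.

By \eqref{eq:inversion}, the component $\theta(\psi)$ determines $\spe(\psi)^-$. As $\theta(\psi)$ runs over $\bigoplus_r\Theta_{k,r}$, the element $\spe(\psi)^-$ runs over the sum of the $I_{k,r}$ with $\sgn(k,r)=-1$. This proves \eqref{eq:goal}, and hence Theorem \ref{thm:main}.

\section{Proofs of Theorem \ref{thm:depth} and Corollary \ref{cor:indep}}\label{sec:proof2}

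By Radford's theorem \cite[Theorem 6.1]{Re}, the shuffle algebra of words ending in $b$ is the polynomial algebra on the Lyndon words of positive depth. There are $W(k,r)$ of these in weight $k$ and depth $r$, and their coefficients form a basis of $\fL_{k,r}^\vee$. We call the corresponding element of $\cH$ a \emph{positive} or \emph{negative generator}, according to $\sgn(k,r)$. The space $\cM_{k,r}(\chi)$ is spanned by the monomials in these generators of total weight $k$ and total depth $r$.

\begin{proof}[Proof of Corollary \ref{cor:indep}]
The positive generators are linearly independent modulo products. This follows from \eqref{eq:goal}, and in weight $1$ from Proposition \ref{prop:surj}(2). Since $\cH$ is a graded polynomial algebra, they are algebraically independent.

The dimension in weight $k$ is at most $2^{k-1}$. It is non-decreasing in $k$, because multiplication by $\Lm(1;\chi)\ne0$ is injective. For even $k$ there is $r$ with $|r-k/2|\le1$ and $\sgn(k,r)=1$, and then $W(k,r)\gg2^kk^{-3/2}$.
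\end{proof}

Let $\mathcal C_m\subset\cH$ be the space of elements killed by every product of $m+1$ elements of $\fg$. The Leibniz rule gives $\mathcal C_m\mathcal C_{m'}\subset\mathcal C_{m+m'}$. Since $\fg$ has a bounded number of generators in each weight, we have
\begin{equation}\label{eq:corad}
\dim(\mathcal C_m\cap\cH_k)=O(k^m).
\end{equation}
The next lemma is a form of the parity theorem; compare \cite{Go,Pa}.

\begin{lem}\label{lem:parity}
For every $\chi$ we have $\cM_{k,r}(\chi)\subset\mathcal C_r$. If $\sgn(k,r)=-1$, then $\cM_{k,r}(\chi)\subset\mathcal C_{r-1}$.
\end{lem}

\begin{proof}
The operator $D_{\psi_\sigma}+\psi_\sigma$ in (M1) raises the depth by at least one. This gives the first assertion.

The depth zero part of $\Psi$ is $1$. So a product of $r$ elements of $\fg$ sends the depth $r$ part of $\Psi$ to an element of the form $(D_{S_1}+S_1)\cdots(D_{S_r}+S_r)\,1$, where the $S_i$ are depth one parts of elements of $\fm$. By (M2), each operator $D_{S_i}+S_i$ commutes with the substitution $a\mapsto-a$, $e_x\mapsto e_{-x}$. Hence the specialization of this element has no component with $\sgn(k,r)=-1$.
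\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Since $\sgn(k,r)=1$, a monomial containing a negative generator contains at least two. By Lemma \ref{lem:parity} and \eqref{eq:corad}, such monomials span a space of dimension $O(k^{r-2})$.

It remains to count the monomials in positive generators. Those with a repeated factor contribute $O(k^{r-2})$. We have $W(k,j)=\frac1j\binom{k-1}{j-1}+O(k^{j-2})$, with no error term for $j=1$. Fix the depths $j_1,\dots,j_m$ of the factors. The parities of their weights are then prescribed, and are compatible with that of $k$. So the number of ordered choices is
\[
\frac{2^{1-m}}{j_1\cdots j_m}\binom{k-1}{r-1}+O(k^{r-2}).
\]
Divide by $m!$, and sum over $m$ and over $j_1+\dots+j_m=r$. The resulting constant is the coefficient of $t^r$ in
\[
2\exp\Bigl(\frac12\sum_{j\ge1}\frac{t^j}{j}\Bigr)=\frac2{\sqrt{1-t}},
\]
which is $2^{1-2r}\binom{2r}r$. This proves \eqref{eq:bound}. For $N\ge N_0$ these monomials are linearly independent by Corollary \ref{cor:indep}, which gives the equality.

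Finally, up to a common factor, the elements $\Lm(k_1,\dots,k_r;\chi)$ of depth $r$ are $\Q(\chi)$-linear combinations of coefficients of $\Psi$. Their linear relations are therefore defined over $\Q(\chi)$. Applying the period map gives the bound for the complex numbers.
\end{proof}

\section{The relations among multiple \texorpdfstring{$L$}{L}-values}\label{sec:relations}

The identity \eqref{eq:inversion} yields explicit relations. By the proof of Lemma \ref{lem:cyclic}(1), the words $uav$ and $vau$ have the same coefficient in $\spe(\psi)^-$. So, for every $\chi$ and $0<m<r$,
\[
\Lm(k_1,\dots,k_m+1,k_{m+1},\dots,k_r;\chi)\equiv\Lm(k_{m+1},\dots,k_r+1,k_1,\dots,k_m;\chi)
\]
modulo products, whenever the common weight $k$ satisfies $\sgn(k,r)=-1$.

\begin{example}
Let $\chi$ be odd, of even conductor $N\ge N_0$. The first row below is given by Theorem \ref{thm:main}. For conductor $4$, Kaneko and Tsumura \cite{KTs} found numerically the dimensions $1,1,2,3,6,8,16,22,44,59,118$ in weights $0$ to $10$. The second row lists the numbers of generators of a polynomial algebra with these dimensions.
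\[
\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\\hline
\sum_r\dim\cQ_{k,r}(\chi)&1&1&3&2&9&4&30&8&99\\
\text{conductor $4$ (numerical)}&1&1&2&1&4&2&10&2&24
\end{array}
\]
The first discrepancy corresponds to their relation
\[
\widetilde T(4)=\widetilde T(2,1,1)+2\widetilde T(1,2,1)+2\widetilde T(1,1,2),\qquad\widetilde T(k_1,\dots,k_r)=2^rL(k_1,\dots,k_r;\chi_4).
\]
It connects depths $1$ and $3$, which Theorem \ref{thm:main} rules out for $N\ge N_0$. Its proof uses an extra automorphism of $\mathbb P^1\setminus\{0,\mu_4,\infty\}$ that has no analogue for larger $N$. We do not know whether there are exceptional characters of conductor greater than $4$.
\end{example}

\end{document}
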